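\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,microtype}
\usepackage[shortlabels]{enumitem}
\setlist{topsep=0.5ex,itemsep=0ex,parsep=0ex}
\usepackage[dvipsnames]{xcolor}
\usepackage[margin=28mm]{geometry}
\usepackage[colorlinks,linkcolor={blue!60!black},citecolor=black]{hyperref}
\renewcommand{\baselinestretch}{1.1}

\newcommand{\defn}[1]{\textcolor{Maroon}{\emph{#1}}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\pos}{pos}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\Q}{\mathcal{Q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}

\title{\bf A Geodesic Menger Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

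\begin{document}
\maketitle

\begin{abstract}
For a graph $G$ and $S,T\subseteq V(G)$, Menger's theorem (1927) provides $k$ disjoint $(S,T)$-paths, or $k-1$ vertices that meet every $(S,T)$-path. Its coarse analogue, with far-apart paths and balls of bounded radius, is false for any bounded number of balls. Nguyen, Scott, and Seymour asked whether a weaker statement survives. We prove that the coarse analogue holds in every graph once the balls only have to meet the shortest paths: $G$ contains $k$ $(S,T)$-paths pairwise at distance at least $d$, or $k-1$ balls of radius $2^{O(k^2)}d$ meet every shortest $(S,T)$-path.

We also consider the larger family of all geodesics with one end in $S$ and the other in $T$. For this family, we show that $O(k^5)$ balls of radius $O_k(d)$ suffice, and that $k-1$ balls do not suffice, whatever their radius.
\end{abstract}

\section{Introduction}

Let $G$ be a graph and $S,T\subseteq V(G)$. An \defn{$(S,T)$-path} is a path whose first vertex is in $S$ and whose last vertex is in $T$. By the theorem of Menger~\cite{Menger}, for every $k\in\NN$, either $G$ has $k$ vertex-disjoint $(S,T)$-paths, or some set of at most $k-1$ vertices meets all $(S,T)$-paths. Much of structural graph theory rests on this theorem.

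Coarse graph theory asks for a version in which the paths are far apart and the vertices are replaced by balls. For $Z\subseteq V(G)$, write $N_G[Z,r]$ for the set of vertices at distance at most $r$ from $Z$. Albrechtsen, Huynh, Jacobs, Knappe, and Wollan~\cite{AHJKW} and Georgakopoulos and Papasoglu~\cite{GP} proposed the following Coarse Menger Conjecture, and proved it for $k=2$.

\begin{conj}[\cite{AHJKW,GP}]\label{CoarseMenger}
For all $k,d\in\NN$, there exists $\ell\in\NN$ such that, for every graph $G$ and all $S,T\subseteq V(G)$, one of the following exists:
\begin{enumerate}[(i)]
\item $k$ $(S,T)$-paths pairwise at distance at least $d$; or
\item a set $Z\subseteq V(G)$ with $|Z|\leq k-1$ such that $N_G[Z,\ell]$ meets every $(S,T)$-path.
\end{enumerate}
\end{conj}

Nguyen, Scott, and Seymour~\cite{NSS} refuted Conjecture~\ref{CoarseMenger} for $k=d=3$. They later refuted its weak form, in which $|Z|$ may be any function of $k$ and $d$, and asked whether some still weaker statement gives a coarse extension of Menger's theorem~\cite[Section~3]{NSS4}. The known answers restrict the graph. There are coarse Menger theorems for graphs of bounded path-width and series-parallel graphs~\cite{DNSS}, for planar graphs with $S\cup T$ on the outer face~\cite{NSS6}, and for hyperbolic graphs and finitely presented groups~\cite{Albrechtsen}. The weak form holds on every surface~\cite{BPP} and in every proper minor-closed class~\cite{Liu}. For graphs of bounded degree, it holds when $d=2$~\cite{GKL,HNST} and fails when $d=3$~\cite{BoundedDegree}.

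This paper gives an answer that places no restriction on the graph. We show that Conjecture~\ref{CoarseMenger} is true, for all $k$ and $d$, if the balls only have to meet the $(S,T)$-paths of minimum length.

\begin{thm}\label{MainShortest}
For all $k,d\in\NN$, every graph $G$, and all $S,T\subseteq V(G)$, one of the following exists:
\begin{enumerate}[(i)]
\item $k$ $(S,T)$-paths pairwise at distance at least $d$; or
\item a set $Z\subseteq V(G)$ with $|Z|\leq k-1$ such that $N_G[Z,2^{100k^2}d]$ meets every shortest $(S,T)$-path.
\end{enumerate}
\end{thm}

The disjoint union of $k-1$ paths of equal length shows that the number of balls is optimal. Moreover, we cannot ask for shortest paths in (i). Take $n$ disjoint long $(S,T)$-paths of equal length. Join every two of them by an edge whose ends are at the same distance from $S$, using distances that differ by more than $2\ell$ for different pairs. The shortest $(S,T)$-paths are the $n$ original paths. They are pairwise adjacent, yet every ball of radius $\ell$ meets at most two of them.

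A \defn{geodesic} is a path whose length equals the distance between its ends, and an \defn{$(S,T)$-geodesic} is an $(S,T)$-path that is a geodesic. Such a path can be much longer than $\dist_G(S,T)$. Our second theorem handles all of these paths with polynomially many balls.

\begin{thm}\label{MainGeodesic}
There is a function $g$ such that, for all $k,d\in\NN$, every graph $G$, and all $S,T\subseteq V(G)$, one of the following exists:
\begin{enumerate}[(i)]
\item $k$ $(S,T)$-paths pairwise at distance at least $d$; or
\item a set $Z\subseteq V(G)$ with $|Z|\leq 2^{17}k^5$ such that $N_G[Z,g(k)\,d]$ meets every $(S,T)$-geodesic.
\end{enumerate}
\end{thm}

Here some increase in the number of balls is necessary.

\begin{thm}\label{Counterexample}
For every $\ell\in\NN$, there are a subcubic graph $G$ and $S,T\subseteq V(G)$ such that no five $(S,T)$-paths are pairwise at distance at least $3$, and no four balls of radius $\ell$ meet every $(S,T)$-geodesic.
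\end{thm}

Thus Conjecture~\ref{CoarseMenger} is true for shortest paths, while for geodesics it is false and its weak form is true.

We deduce Theorem~\ref{MainShortest} from a more general statement. A \defn{height function} on $G$ is a map $\pi\colon V(G)\to\mathbb{Z}$ with $|\pi(u)-\pi(v)|\leq 1$ for every edge $uv$. A walk of length $n$ from $u$ to $v$ is \defn{$c$-ascending} if $\pi(v)-\pi(u)\geq n-c$.

\begin{thm}\label{MainAscending}
For all $k,d\in\NN$, every graph $G$ with a height function, and all $S,T\subseteq V(G)$, one of the following exists:
\begin{enumerate}[(i)]
\item $k$ $(S,T)$-paths pairwise at distance at least $d$; or
\item a set $Z\subseteq V(G)$ with $|Z|\leq k-1$ such that $N_G[Z,2^{100k^2}d]$ meets every $d$-ascending $(S,T)$-path.
\end{enumerate}
\end{thm}

To obtain Theorem~\ref{MainShortest}, take $\pi(v):=\dist_G(S,v)$, with $\pi:=0$ on the components that avoid $S$. The balls then meet every $(S,T)$-path of length at most $\dist_G(S,T)+d$. This additive error cannot be replaced by a factor $1+\varepsilon$, even if any bounded number of balls is allowed. Indeed, take a counterexample from~\cite{NSS4} and move the vertices of $S$ and of $T$ to the ends of very long pendant paths. The result is still a counterexample, and all its $(S,T)$-paths have length at most $(1+\varepsilon)\dist_G(S,T)$.

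We do not know whether $O(k)$ balls suffice in Theorem~\ref{MainGeodesic}, or whether the radius in Theorem~\ref{MainShortest} can be made independent of $k$.

\medskip
\textbf{Note:} We claim no credit for the idea of restricting Conjecture~\ref{CoarseMenger} to geodesics. We believe that it has been suggested before in connection with~\cite{NSS}, but we have not been able to confirm a reference.

\section{Notation}

All graphs are finite. Let $\NN:=\{1,2,\dots\}$ and $[n]:=\{1,\dots,n\}$. Paths and walks have a first and a last vertex, and we identify a subgraph or walk with its vertex set when convenient. An \defn{$(S,T)$-walk} starts in $S$ and ends in $T$; it may visit $S\cup T$ in between. A set $Z$ \defn{$\ell$-hits} a family $\Q$ of walks if $N_G[Z,\ell]$ meets every member of $\Q$. The graph $G^d$ is obtained from $G$ by joining every two distinct vertices at distance at most $d$.

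A set $U\subseteq V(G)$ is \defn{$w$-sparse} if $|U\cap N_G[v,s]|\leq ws$ for all $v\in V(G)$ and $s\in\NN$. A geodesic has at most $2s+1$ vertices in a ball of radius $s$, so it is $3$-sparse.

Given a height function $\pi$, the set $\pi^{-1}(t)$ is \defn{level $t$}. Every subwalk of a $c$-ascending walk is $c$-ascending. In particular, such a walk never descends by more than $c$ levels, and it has at most $c+1$ vertices in each level.

\section{Proofs}

We build the far-apart paths one at a time, lowering the required distance at each step. The current paths form a frame. We attach to this frame pieces of walks that avoid a ball around the latest attachment on each path, join up pieces that come close to one another, and apply Menger's theorem. The danger is that the joins come close to each other and need further joins, until they drift into the frame. This is what happens in the counterexample of~\cite{NSS}. A long drift needs exponentially many pieces in one ball, so it cannot occur if the pieces form a sparse set. The key point is that ascending walks always give a sparse set of pieces.

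The induction and the augmenting sequences follow Divoux, Nguyen, Scott, and Seymour~\cite{DNSS}, who control the drift by excluding a minor from $G$. The ranks in the next proof are adapted from their Section~4. Frames that grow along geodesics, with protected balls around the attachments, were used by Hickingbotham and Joret~\cite{HJ}.

\begin{lem}\label{Closure}
Let $\rho,h,w\in\NN$ with $2h\rho w<2^h$, and let $U$ be a $w$-sparse set in a graph $G$. Then there are a set $Y$ with $U\subseteq Y\subseteq V(G)$ and a map $f\colon Y\to U$ fixing $U$ pointwise such that:
\begin{enumerate}[label=\textup{(Y\arabic*)}]
\item\label{Y1} $\dist_{G[Y]}(y,f(y))\leq h\rho$ for all $y\in Y$;
\item\label{Y2} $|f^{-1}(u)|\leq 2h\rho^2w$ for all $u\in U$;
\item\label{Y3} if $y,y'\in Y$ and $\dist_G(y,y')\leq\rho$, then $\dist_{G[Y]}(y,y')\leq 5h\rho$; and
\item\label{Y4} for every $y\in Y\setminus U$, there exist $u,u'\in U$, both within distance $h\rho$ of $y$ in $G[Y]$, with $\dist_{G[U]}(u,u')>\dist_G(u,u')$.
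\end{enumerate}
\end{lem}

\begin{proof}
Let $Y_0:=U$, and give each vertex of $U$ \defn{rank} $0$. Suppose that $u_i,v_i\in Y_{i-1}$ satisfy $\dist_G(u_i,v_i)\leq\rho$ and $\dist_{G[Y_{i-1}]}(u_i,v_i)>5h\rho$. Name them so that the rank of $u_i$ is at most the rank of $v_i$. Obtain $Y_i$ from $Y_{i-1}$ by adding a geodesic from $u_i$ to $v_i$. Give each new vertex $y$ rank one more than that of $u_i$, and set $f(y):=f(u_i)$. Every step adds a vertex, so the process ends with a set $Y$ satisfying \ref{Y3}. By induction, a vertex $y\in Y_i$ of rank $q$ is within distance $q\rho$ of $f(y)$ in $G[Y_i]$.

We show that all ranks are less than $h$. Otherwise, consider the process up to the first step that creates a vertex of rank $h$. We claim, for $0\leq q\leq h$, that if $y\in Y_i$ has rank at least $q$, then at least $2^q$ vertices of $U$ are within distance $(q+h)\rho$ of $y$ in $G[Y_i]$. For $q=0$, take $f(y)$. For $q\geq1$, the vertex $y$ was added at some step $j\leq i$, and both $u_j$ and $v_j$ have rank at least $q-1$. By induction, each of them has $2^{q-1}$ vertices of $U$ within distance $(q-1+h)\rho<2h\rho$ in $G[Y_{j-1}]$. These two sets are disjoint since $\dist_{G[Y_{j-1}]}(u_j,v_j)>5h\rho$, and the claim follows. Taking $q=h$ gives $2^h\leq 2h\rho w$, a contradiction. This proves \ref{Y1}.

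Distinct steps $i<j$ give distinct pairs $(f(u_i),f(v_i))$ and $(f(u_j),f(v_j))$, as otherwise $\dist_{G[Y_{j-1}]}(u_j,v_j)\leq 4(h-1)\rho+\rho$. Since $\dist_G(f(u_i),f(v_i))\leq 2h\rho$, each $u\in U$ equals $f(u_i)$ for at most $2h\rho w$ steps $i$. Each step adds at most $\rho-1$ vertices, so \ref{Y2} holds.

For \ref{Y4}, suppose $y$ is added at step $i$, and let $u:=f(u_i)$ and $u':=f(v_i)$. Both are within distance $h\rho$ of $y$ in $G[Y]$, and $\dist_{G[U]}(u,u')>5h\rho-2h\rho>2h\rho\geq\dist_G(u,u')$.
\end{proof}

\subsection*{Sparse walks and ascending walks}

The next lemma is the core of the paper. Case (b) gives Theorem~\ref{MainAscending}, and both cases are needed for Theorem~\ref{MainGeodesic}.

\begin{lem}\label{Core}
Let $k,w,h\in\NN$, let $\ell:=h^{4k+1}$ and $W:=(w\ell^3)^{41^k}$, and suppose that $h\geq500$ and $W<2^h$. Let $\Q$ be a family of $(S,T)$-walks in a graph $G$ such that
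\begin{enumerate}[(a)]
\item the union of the members of $\Q$ is $w$-sparse; or
\item for some height function $\pi$, every member of $\Q$ is $h$-ascending.
\end{enumerate}
Then one of the following exists:
\begin{enumerate}[(i)]
\item $k$ $(S,T)$-paths, pairwise at distance at least $h$, whose union is $W$-sparse; or
\item a set of at most $k-1$ vertices that $\ell$-hits $\Q$.
\end{enumerate}
\end{lem}

\begin{proof}
We first move $S$ and $T$ out of the way. Attach a pendant path of length $\ell$ to each vertex of $S$, and another to each vertex of $T$. Replace $S$ and $T$ by the corresponding sets of new leaves, and extend each member of $\Q$ at both ends. In case (b), extend $\pi$ so that it increases along the new edges of these walks; they remain $h$-ascending. Distances between old vertices are unchanged, and contracting the pendant paths increases no distance. So either outcome for the new graph gives the same outcome for the old one. From now on, $G$ is the new graph, and we assume that (ii) fails.

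Define the \defn{load} of a set $U\subseteq V(G)$ by
\[
\lambda(U):=\max_{v\in V(G),\,s\in\NN}\frac{|U\cap N_G[v,s]|}{s}\ \text{ in case (a)},\qquad
\lambda(U):=3\max_{t\in\mathbb{Z}}|U\cap\pi^{-1}(t)|\ \text{ in case (b)}.
\]
In both cases, $\lambda$ is monotone and subadditive, and $U$ is $\lambda(U)$-sparse. Furthermore, if some map $Y\to U$ moves each vertex by distance at most $\delta$ and has fibres of size at most $M$, then
\begin{equation}\label{Spread}
\lambda(Y)\leq(2\delta+1)M\lambda(U).
\end{equation}
In particular, in case (a) the union of the extended walks has load at most $(2\ell+1)^2w\leq w\ell^3$.

For $0\leq m\leq k$, let $d_m:=h^{4(k-m)+1}$ and $w_m:=(w\ell^3)^{41^m}$. We prove by induction on $m$ that there are $m$ $(S,T)$-paths, pairwise at distance at least $d_m$, whose union has load at most $w_m$. This is trivial for $m=0$, and gives (i) for $m=k$. So let $P_1',\dots,P_m'$ be such paths, where $m<k$. Set
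\[
d:=d_{m+1},\qquad r:=h^2d,\qquad \rho:=5r,\qquad \mu:=5h\rho,\qquad L:=8\mu,\qquad \omega:=w_m.
\]
Since $h\geq500$ and $d_m=h^4d$, we have
\[
2h\rho+1<2L+2r\leq d_m\leq\ell\leq\omega.
\]
Suppose that $\lambda(U)\leq\omega^a$ for some $a\in[8]$. Since $2h\rho\,\omega^a\leq\omega^9\leq W<2^h$, Lemma~\ref{Closure} applies to $U$ with any scale $\rho'\leq\rho$ in place of $\rho$. By \ref{Y1}, \ref{Y2}, and \eqref{Spread}, the resulting set $Y$ satisfies
\begin{equation}\label{ClosureLoad}
\lambda(Y)\leq(2h\rho+1)\cdot2h\rho^2\omega^a\cdot\omega^a\leq\ell^3\omega^{2a}\leq\omega^{5a}.
\end{equation}

Our frame is obtained by straightening the given paths.

\begin{claim}\label{Frame}
There are disjoint $(S,T)$-paths $P_1,\dots,P_m$ whose union $F$ satisfies:
\begin{enumerate}[label=\textup{(F\arabic*)}]
\item\label{F1} $\lambda(F)\leq\omega^5$; and
\item\label{F2} if $u,v\in V(F)$ and $\dist_G(u,v)\leq\rho$, then $\dist_F(u,v)\leq\mu$.
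\end{enumerate}
\end{claim}

\begin{proof}
Apply Lemma~\ref{Closure} to $P_1'\cup\dots\cup P_m'$ with scale $\rho$, obtaining $Y$ and $f$. Adjacent vertices of $Y$ have images under $f$ at distance at most $2h\rho+1<d_m$. Hence $P_1',\dots,P_m'$ lie in distinct components of $G[Y]$. Let $P_i$ be a shortest path in $G[Y]$ between the ends of $P_i'$. Then \eqref{ClosureLoad} gives \ref{F1}, and \ref{Y3} gives \ref{F2}.
\end{proof}

For $v\in V(P_i)$, let $\pos(v)$ be the distance along $P_i$ from its first vertex to $v$. The \defn{depth} of a vertex of $G$ is its distance from $F$, which is infinite if $m=0$.

\begin{claim}\label{Chain}
There are subwalks $J_1,\dots,J_n$ of members of $\Q$, called \defn{jumps}, and vertices $a_2,\dots,a_n$ (the \defn{tails}) and $b_1,\dots,b_{n-1}$ (the \defn{heads}) of $F$ such that:
\begin{enumerate}[label=\textup{(J\arabic*)}]
\item\label{J1} $J_1$ starts in $S$, $J_n$ ends in $T$, and all vertices of all jumps have depth at least $2r$;
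\item\label{J2} $J_j$ starts at distance $2r$ from $a_j$ if $j>1$, and ends at distance $2r$ from $b_j$ if $j<n$;
\item\label{J3} for $j<n$, the vertices $a_{j+1}$ and $b_j$ lie on the same path of $F$, and $\pos(b_j)\geq\pos(a_{j+1})+L$;
\item\label{J4} for $i\neq j$, we have $\dist_F(a_i,a_j)>L$ and $\dist_F(b_i,b_j)>L$ whenever these are defined; and
\item\label{J5} each vertex of $F$ lies in at most two of $R_1,\dots,R_{n-1}$, where $R_j$ is the path in $F$ from $b_j$ to $a_{j+1}$.
\end{enumerate}
\end{claim}

\begin{proof}
Place a \defn{marker} at the first vertex of each $P_i$, and repeat the following step. Since (ii) fails, some $Q\in\Q$ is at distance more than $\ell$ from all $m$ markers. For each vertex $v$ of $Q$ of depth at most $2r$, choose a closest vertex of $F$, the \defn{foot} of $v$. The foot is at distance more than $\ell-2r\geq2L$ from the marker of its path. Say that $v$ is \defn{early} if its foot comes before this marker, and \defn{late} otherwise.

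An early vertex is never adjacent to a late vertex, since their feet would be at distance at most $4r+1\leq\rho$ in $G$, and so at most $\mu$ in $F$ by \ref{F2}. If the first vertex of $Q$ has depth at most $2r$, then some $P_i$ enters its pendant path, and therefore starts at this vertex. So the first vertex of $Q$ is not late. Similarly, its last vertex is not early.

Let $J$ be the following subwalk of $Q$. It ends at the first late vertex, or at the end of $Q$ if there is none. It starts at the last early vertex before that, or at the start of $Q$ if there is none. If $J$ starts at an early vertex, then this vertex has depth exactly $2r$, and we call its foot the tail of $J$. If $J$ ends at a late vertex, then this vertex has depth exactly $2r$, and we call its foot the head of $J$. All other vertices of $J$ have depth more than $2r$. If $J$ has a head, move the marker of that path to the head and repeat. Otherwise, stop.

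Each move advances a marker by more than $2L$. So the process stops, and successive heads on one path are more than $2L$ apart. If a walk $J$ chosen in the process has a tail $a$, then the marker of that path was more than $2L$ beyond $a$ at the time, and so was the head of an earlier walk. Define the \defn{parent} of $J$ to be the earliest chosen walk whose head is on this path at position at least $\pos(a)+L$. Start from the last walk chosen, and pass to parents until reaching a walk with no tail. Let $J_1,\dots,J_n$ be the walks visited, in the order in which they were chosen, and let $a_j$ and $b_j$ be the tail and head of $J_j$. Then \ref{J1}--\ref{J3} hold, as does \ref{J4} for heads.

Suppose that $a_i$ and $a_j$ lie on one path, where $i<j$. The walk $J_i$ was chosen no later than the parent $J_{j-1}$ of $J_j$. So when $J_i$ was chosen, the marker of this path was at position less than $\pos(a_j)+L$. Hence $\pos(a_i)<\pos(a_j)-L$, proving \ref{J4}. Finally, suppose that $R_i,R_{i'},R_j$ lie on one path, where $i<i'<j$. As $J_j$ is the parent of $J_{j+1}$, we have $\pos(b_i)<\pos(b_{i'})-2L<\pos(a_{j+1})-L$. So $R_i$ and $R_j$ are disjoint, proving \ref{J5}.
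\end{proof}

For each tail and each head, fix a geodesic of length $2r$ joining it to the corresponding end of its jump. Call this geodesic a \defn{leg}, and call the tail or head the \defn{base} of the leg. The depths along a leg are $0,1,\dots,2r$. Its \defn{inner half} consists of the vertices of depth at most $r$, and its \defn{outer half} of those of depth at least $r$. Let $B_j$ be the walk formed by $J_j$ and its legs, and let $B:=B_1\cup\dots\cup B_n$.

\begin{claim}\label{BridgeLoad}
$\lambda(B)\leq\omega^8$.
\end{claim}

\begin{proof}
In case (a), the union of the jumps has load at most $\omega$. By \ref{J4}, each vertex of $F$ is the base of at most two legs. By \eqref{Spread} and \ref{F1}, the union of the legs has load at most $(4r+1)(4r+2)\omega^5\leq\omega^7$. The claim follows.

In case (b), each $B_j$ is $(h+8r)$-ascending, and so is $c$-ascending for $c:=9r$. Fix a level $t$. Call an index $j$ with $1<j<n$ \defn{close} if $\pi(a_j)$ or $\pi(b_j)$ lies in $[t-c,t+c]$. The tails are distinct and the heads are distinct, so by \ref{F1} at most $2(2c+1)\omega^5$ indices are close. Call an index $j$ with $1<j<n$ \defn{crossing} if it is not close and $B_j$ meets level $t$. Since $B_j$ never descends by more than $c$ levels, a crossing index satisfies $\pi(a_j)<t<\pi(b_j)$.

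Let $j<j'$ be consecutive crossing indices. The walk $R_jB_{j+1}R_{j+1}\cdots B_{j'-1}R_{j'-1}$ runs from $b_j$ to $a_{j'}$, so it meets level $t$. It does so either in some $R_i$ with $j\leq i<j'$, or in some $B_i$ with $j<i<j'$, in which case $i$ is close. By \ref{J5}, at most $2\omega^5$ of the paths $R_i$ meet level $t$. Thus at most $1+2\omega^5+2(2c+1)\omega^5$ indices are crossing.

Counting $B_1$ and $B_n$ as well, at most $3+(8c+6)\omega^5\leq17c\,\omega^5$ of the walks $B_j$ meet level $t$. Each has at most $c+1\leq2c$ vertices there. Therefore $\lambda(B)\leq102c^2\omega^5\leq\ell^2\omega^5\leq\omega^8$.
\end{proof}

Let $U$ be the union of the jumps and the outer halves of the legs. Apply Lemma~\ref{Closure} to $U$ with scale $2d$, obtaining a set $Y$. By \eqref{ClosureLoad} and Claim~\ref{BridgeLoad}, we have $\lambda(Y)\leq\omega^{40}$. Call the components of $G[Y]$ \defn{clusters}. Each jump lies in one cluster, together with the outer halves of its legs.

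Call a vertex of $F$ \defn{special} if it is a head, a tail, or an end of some $P_i$. On each $P_i$, split the sequence of special vertices wherever two consecutive ones are more than $\mu$ apart along $P_i$. The subpaths spanned by the resulting groups are the \defn{sites}. The subpaths joining consecutive sites are the \defn{segments}; each has length more than $\mu$. Five consecutive special vertices of a site would include two heads or two tails within distance $4\mu<L$ in $F$, contrary to \ref{J4}. So each site has length at most $3\mu$. By \ref{J4} again, each site contains the bases of at most two legs.

Let $H$ be the following multigraph. Its nodes are the sites and the clusters. Each segment is an edge between its two sites. Each inner half of a leg is an edge between the site containing its base and the cluster containing its outer half. We refer to the nodes and edges of $H$ as \defn{elements}, and regard a node as its own only end. Each element is a connected subgraph of $G$, and each edge of $H$ intersects both of its ends.

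\begin{claim}\label{FarApart}
Any two elements at distance less than $d$ in $G$ have a common end.
\end{claim}

\begin{proof}
By \ref{Y3}, distinct clusters are at distance more than $2d$. By \ref{Y1}, every vertex of $Y$ has depth at least $r-2hd\geq d$, so no cluster is at distance less than $d$ from a site or a segment.

Suppose that neither element is a cluster. If either is an inner half, replace it by the site containing its base. We obtain two sites or segments at distance at most $2r+d\leq\rho$ in $G$, and so at most $\mu$ in $F$ by \ref{F2}. Since segments have length more than $\mu$, these have a common end, which is also an end of both original elements.

It remains to consider a vertex $v$ in the inner half of a leg $\Lambda$ and a vertex $y\in Y$ with $\dist_G(v,y)<d$. We show that $y$ lies in the cluster containing the outer half of $\Lambda$. If $y\in U$, then $y$ has depth at least $r$, so $v$ has depth more than $r-d$. Thus $y$ is within distance $2d$ of the middle vertex of $\Lambda$, and we are done by \ref{Y3}.

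If $y\notin U$, let $u,u'\in U$ be given by \ref{Y4}. They lie in the cluster of $y$ and have depth at most $r+d+2hd<2r$. By \ref{J1}, they lie in the outer halves of legs $\Lambda_1$ and $\Lambda_2$, respectively. Since legs are geodesics and $\dist_{G[U]}(u,u')>\dist_G(u,u')$, we have $\Lambda_1\neq\Lambda_2$. The bases of $\Lambda_1$ and $\Lambda_2$ are within distance $3r+d+2hd\leq\rho$ of the base of $\Lambda$. By \ref{F2}, all three bases lie in one site. Hence $\Lambda\in\{\Lambda_1,\Lambda_2\}$, as required.
\end{proof}

Let $S_H$ and $T_H$ be the sets of nodes of $H$ that meet $S$ and $T$, respectively.

\begin{claim}\label{Linkage}
$H$ contains $m+1$ vertex-disjoint $(S_H,T_H)$-paths.
\end{claim}

\begin{proof}
Otherwise, by Menger's theorem, a set $X$ of at most $m$ nodes meets every such path. Each $P_i$ gives an $(S_H,T_H)$-path through its sites, so $X$ consists of one site on each $P_i$. Choose a vertex in each of these sites. For $v\in V(F)$, let $\tau(v)$ be the position of the chosen vertex on the path containing $v$.

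Let $j$ be minimum such that $j=n$ or $\pos(b_j)\geq\tau(b_j)+4\mu$. If $j>1$, then \ref{J3} and the minimality of $j$ give $\pos(a_j)<\tau(a_j)-4\mu$. Recall that sites have length at most $3\mu$. Thus either $J_j$ starts in $S$, or $a_j$ lies in a site before the member of $X$ on its path. Likewise, either $J_j$ ends in $T$, or $b_j$ lies in a site after the member of $X$ on its path. So $H-X$ has an $(S_H,T_H)$-walk through the cluster containing $J_j$, a contradiction.
\end{proof}

For each path given by Claim~\ref{Linkage}, the union of its elements is a connected subgraph of $G$ meeting $S$ and $T$, and so contains an $(S,T)$-path. By Claim~\ref{FarApart}, these $m+1$ paths are pairwise at distance at least $d=d_{m+1}$. They lie in $F\cup B\cup Y$, which has load at most $\omega^5+\omega^8+\omega^{40}\leq\omega^{41}=w_{m+1}$. This completes the induction.
\end{proof}

To make the radius linear in $d$, we pass to a power of $G$. This device is due to McCarty and Seymour; see~\cite[Theorem~4]{AHJKW}.

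\begin{obs}\label{Power}
If $G^d$ has $k$ $(S,N_G[T,d])$-paths pairwise at distance at least $4$ in $G^d$, then $G$ has $k$ $(S,T)$-paths pairwise at distance at least $d$.
\end{obs}

\begin{proof}
Vertices of different paths are at distance more than $3d$ in $G$. Replace each edge by a geodesic of $G$, and extend each of the resulting walks by a shortest path to $T$. Every new vertex is within distance $d$ of an old vertex of the same walk. So these walks contain the required paths.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{MainAscending}]
Let $\pi$ be the given height function. Then $\pi':=\lfloor\pi/d\rfloor$ is a height function on $G^d$. For each $d$-ascending $(S,T)$-path $(v_0,\dots,v_n)$ in $G$, consider the path $(v_0,v_d,v_{2d},\dots,v_n)$ in $G^d$. It has length $\lceil n/d\rceil$, and $\pi'(v_n)-\pi'(v_0)\geq\lfloor(n-d)/d\rfloor$, so it is $2$-ascending. Apply Lemma~\ref{Core}(b) to these paths with $w:=1$ and $h:=2^{20k}$. This is allowed since
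\[
\log_2W=60k(4k+1)41^k\leq300k^2\,2^{6k}<h.
\]
In the first outcome, we are done by Observation~\ref{Power}. In the second, we are done since $\ell=2^{20k(4k+1)}\leq2^{100k^2}$ and $N_{G^d}[Z,\ell]=N_G[Z,\ell d]$.
\end{proof}

\subsection*{Geodesics}

The $(S,T)$-geodesics need not be ascending for a common height function. We overcome this by sorting them into classes, each of which becomes ascending in an auxiliary graph. A \defn{pivot} is a pair $(P,p)$ where $P$ is a geodesic and $p\in V(P)$. A path $Q$ \defn{$r$-straddles} $(P,p)$ if there exist $u,v\in V(P)\cap N_G[Q,r]$ such that the subpath of $P$ between $u$ and $v$ contains $p$.

\begin{lem}\label{Pivot}
For all $k,r\in\NN$, there exists $R(k,r)\in\NN$ with the following property. Suppose that $G$ has no $k$ $(S,T)$-paths pairwise at distance at least $4$. Then for every pivot $(P,p)$, some set of at most $6k$ vertices $R(k,r)$-hits the $(S,T)$-geodesics that $r$-straddle $(P,p)$.
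\end{lem}

\begin{proof}
Let $K:=3k-2$. For an integer $h_1\geq500$, set
\[
\ell_1:=h_1^{4k+1},\quad h_2:=2\ell_1+4r,\quad \ell_2:=h_2^{4K+1},\quad W_2:=(\ell_2^3)^{41^K},\quad W_1:=(3W_2\ell_1^3)^{41^k}.
\]
For fixed $k$ and $r$, these are polynomials in $h_1$. So we may choose $h_1$ such that $W_1<2^{h_1}$ and $W_2<2^{h_2}$. Let $R(k,r):=\ell_2+r$.

We may assume that $G$ is connected, by passing to the component containing $P$. Let $P^-$ and $P^+$ be the subpaths of $P$ up to $p$ and from $p$ onwards. Call an $(S,T)$-geodesic $Q$ \defn{forward} if there exist $u\in V(P^-)$, $v\in V(P^+)$, and $x,y\in V(Q)$, with $x$ no later than $y$, such that $\dist_G(x,u)\leq r$ and $\dist_G(y,v)\leq r$. Each $(S,T)$-geodesic that $r$-straddles $(P,p)$ is forward for $P$ or for its reverse. So it suffices to hit the forward geodesics with $K-1$ vertices.

Take three copies $G_1,G_2,G_3$ of $G$. Form $\widehat G$ by identifying the copies of $P^-$ in $G_1$ and $G_2$, and identifying the copies of $P^+$ in $G_2$ and $G_3$. Let $\varphi\colon\widehat G\to G$ be the natural projection, let $\widehat S$ be the copy of $S$ in $G_1$, and let $\widehat T$ be the copy of $T$ in $G_3$. Let $p_0$ be the first vertex of $P$. On the copies of a vertex $z\in V(G)$, define $\pi$ to be
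\[
-\dist_G(z,p)\ \text{ in }G_1,\qquad \dist_G(p_0,z)-\dist_G(p_0,p)\ \text{ in }G_2,\qquad \dist_G(z,p)\ \text{ in }G_3.
\]
Since $P$ is a geodesic, these values agree on identified vertices. Thus $\pi$ is a height function on $\widehat G$.

Let $Q$ be a forward geodesic from $s$ to $t$, with $u,v,x,y$ as above. Lift $Q$ to an $(\widehat S,\widehat T)$-walk as follows. In $G_1$, follow $Q$ to $x$ and take a geodesic to $u$. In $G_2$, return to $x$, follow $Q$ to $y$, and take a geodesic to $v$. In $G_3$, return to $y$ and follow $Q$ to $t$. The lift has length at most $\dist_G(s,t)+4r$. Along it, $\pi$ increases by $\dist_G(s,p)+\dist_G(p,t)\geq\dist_G(s,t)$. So the lift is $4r$-ascending.

Apply Lemma~\ref{Core}(b) to the lifts, with $(K,1,h_2)$ in place of $(k,w,h)$. If a set $Z$ of at most $K-1$ vertices $\ell_2$-hits the lifts, then $\varphi(Z)$ $(\ell_2+r)$-hits the forward geodesics, as required.

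Otherwise, $\widehat G$ has $K$ $(\widehat S,\widehat T)$-paths, pairwise at distance more than $2\ell_1$, whose union is $W_2$-sparse. Their projections are $(S,T)$-walks in $G$. The preimage under $\varphi$ of a ball is covered by three balls of the same radius. So the union of the projections is $3W_2$-sparse, and each ball of radius $\ell_1$ meets at most three of them. As $K>3(k-1)$, no set of $k-1$ vertices $\ell_1$-hits the projections. Now Lemma~\ref{Core}(a), with $(k,3W_2,h_1)$ in place of $(k,w,h)$, gives $k$ $(S,T)$-paths pairwise at distance at least $h_1$, a contradiction.
\end{proof}

It remains to show that few pivots are needed. We follow the scheme of Alon and Kleitman~\cite{AK}: we find a fractional hitting set by duality, and then round it.

\begin{proof}[Proof of Theorem~\ref{MainGeodesic}]
If $(v_0,\dots,v_n)$ is an $(S,T)$-geodesic in $G$, then $(v_0,v_d,\dots,v_{d\lfloor n/d\rfloor})$ is an $(S,N_G[T,d])$-geodesic in $G^d$. So by Observation~\ref{Power}, it suffices to treat the case $d=4$. Suppose that $G$ has no $k$ $(S,T)$-paths pairwise at distance at least $4$. Let $\Q$ be the family of $(S,T)$-geodesics, which we may assume is non-empty.

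Choose $t\geq2$, depending only on $k$, such that $m:=k(t+2)$ satisfies $m^2\leq2^t$. The union of $m$ geodesics is $3m$-sparse. By Lemma~\ref{Core}(a) with $h$ sufficiently large, there exists $r_0$, depending only on $k$, such that any $m$ members of $\Q$ are $r_0$-hit by at most $k-1$ vertices. Let $r_1:=R(k,2r_0)$, $r_2:=R(k,2r_1)$, and $\varepsilon:=1/(72k^2)$.

\begin{claim}\label{Fractional}
There is a probability measure $\nu$ on $V(G)$ with $\nu(N_G[Q,r_1])\geq\varepsilon$ for every $Q\in\Q$.
\end{claim}

\begin{proof}
By the minimax theorem, it suffices to show that, for every probability distribution on $\Q$, some ball of radius $r_1$ meets a random member with probability at least $\varepsilon$. By Lemma~\ref{Pivot}, this holds if some pivot is $2r_0$-straddled with probability at least $1/(12k)$. Suppose that there is no such pivot, and take independent samples $Q_1,\dots,Q_m$. For $i\neq j$, let $p_{ij}$ be the first vertex of $Q_i$ within distance $2r_0$ of $Q_j$, if there is one.

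Whatever the samples are, some ball of radius $r_0$ meets $Q_i$ for all $i$ in a set $I$ of size $t+2$. Fix $i\in I$ and a vertex $q$ of $Q_i$ in this ball. Then $q$ is within distance $2r_0$ of $Q_j$ for all $j\in I$. Choose $j\in I\setminus\{i\}$ so that $p_{ij}$ is as late as possible. For each $l\in I\setminus\{i,j\}$, the vertex $p_{ij}$ lies between $p_{il}$ and $q$, so $Q_l$ $2r_0$-straddles $(Q_i,p_{ij})$.

However, the pivot $(Q_i,p_{ij})$ is determined by $Q_i$ and $Q_j$. So the probability that, for some $i\neq j$, it is $2r_0$-straddled by $t$ other samples is at most
\[
m^2\binom{m}{t}(12k)^{-t}\leq m^2\Big(\frac{em}{12kt}\Big)^t\leq m^2\Big(\frac{e}{6}\Big)^t<1,
\]
a contradiction.
\end{proof}

Take a maximal sequence $P_1,\dots,P_s$ of members of $\Q$ such that each set
\[
A_i:=N_G[P_i,r_1]\setminus\bigcup_{j<i}N_G[P_j,r_1]
\]
has measure at least $\varepsilon/2$. Then $s\leq2/\varepsilon$. For each $i$, put weights on $P_i$ by moving the mass of each vertex of $A_i$ to a closest vertex of $P_i$. Scan $P_i$, and select a vertex whenever the weight since the last selected vertex, including the current one, reaches $\varepsilon^2/4$. Every subpath of $P_i$ of weight at least $\varepsilon^2/4$ then contains a selected vertex. Since the sets $A_i$ are disjoint, this defines at most $4/\varepsilon^2$ pivots $(P_i,p)$ in total.

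Let $Q\in\Q$. By Claim~\ref{Fractional} and maximality, $N_G[Q,r_1]\cap(A_1\cup\dots\cup A_s)$ has measure more than $\varepsilon/2$. So $\nu(N_G[Q,r_1]\cap A_i)>\varepsilon^2/4$ for some $i$. This mass was moved to vertices of $P_i$ within distance $2r_1$ of $Q$, and the subpath that they span contains a selected vertex. Hence $Q$ $2r_1$-straddles one of our pivots. By Lemma~\ref{Pivot}, the family $\Q$ is $r_2$-hit by a set of size at most $6k\cdot4/\varepsilon^2=124416\,k^5<2^{17}k^5$.
\end{proof}

\subsection*{The lower bound}

Our construction adapts the binary tree example of Nguyen, Scott, and Seymour~\cite{NSS}. We replace their base path by three paths, which allows all the detours to be geodesics.

\begin{proof}[Proof of Theorem~\ref{Counterexample}]
Let $B$ be a complete binary tree with root $o$ whose leaves $x_1,\dots,x_n$, listed from left to right, are at distance $2\ell+1$ from $o$. Let $M:=10\ell$ and $D:=(2n-1)M$. For $j\in[3]$, add a new path $P_j$ of length $D$ from $s_j$ to $t_j$, called a \defn{rail}. For $i\in[n-1]$, let $a_{i,j}$ and $b_{i,j}$ be the vertices of $P_j$ at distance $(2i-1)M$ and $2iM$ from $s_j$. Set $\alpha_i:=10D-(2i-1)M$ and $\beta_i:=9D+2iM$. For each $i\in[n-1]$, add the following paths with new internal vertices, called \defn{links}:
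\begin{itemize}
\item a path of length $\beta_i$ from $x_i$ to $b_{i,1}$;
\item for $j\in[2]$, a path of length $\alpha_i+\beta_i$ from $a_{i,j}$ to $b_{i,j+1}$; and
\item a path of length $\alpha_i$ from $a_{i,3}$ to $x_{i+1}$.
\end{itemize}
The resulting graph $G$ is subcubic. Let $S:=\{s_1,s_2,s_3,x_1,o\}$ and $T:=\{t_1,t_2,t_3,x_n,o\}$. Since $\alpha_i,\beta_i\geq9D$, the rails are geodesics, and they are pairwise at distance at least $18D$.

\begin{claim}
No four balls of radius $\ell$ meet every $(S,T)$-geodesic.
\end{claim}

\begin{proof}
Order the pairs $(i,j)\in[n-1]\times[3]$ lexicographically. For consecutive pairs $(i,j)$ and $(i',j')$, define a \defn{detour} as follows. It follows $P_j$ from $s_j$ to $a_{i,j}$, takes one link (or two links through $x_{i+1}$ if $j=3$) to $b_{i',j'}$, and follows $P_{j'}$ to $t_{j'}$. Its length is $20D$. A path from $s_j$ to $t_{j'}$ that meets the third rail has length at least $36D$. Every other such path contains a subpath of length at least $\alpha_p+\beta_q$ from some $a_{p,j}$ to some $b_{q,j'}$, and so has length at least $20D$. Thus the detour is a geodesic.

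Add an initial detour, which takes the link from $x_1$ to $b_{1,1}$ and follows $P_1$ to $t_1$. It has length $10D$. A path from $x_1$ to $t_1$ first reaches a rail either at some $b_{q,1}$ or on $P_3$, and has length at least $10D$ in both cases. So the initial detour is a geodesic. Symmetrically, so is the final detour, which follows $P_3$ from $s_3$ to $a_{n-1,3}$ and takes the link to $x_n$.

Suppose that four balls of radius $\ell$ meet every $(S,T)$-geodesic. The three rails and the one-vertex path $o$ are $(S,T)$-geodesics, pairwise at distance more than $2\ell$. So the balls are contained in $N_G[\{o,c_1,c_2,c_3\},2\ell]$ for some $c_j\in V(P_j)$. Take the first pair $(i,j)$ such that $b_{i,j}$ is more than $5\ell$ beyond $c_j$ along $P_j$, and let $Q$ be the detour that joins $P_j$ at $b_{i,j}$. If there is no such pair, let $Q$ be the final detour. If $Q$ starts on a rail $P_{j'}$, then by the choice of $Q$ it leaves this rail at least $M-5\ell=5\ell$ before $c_{j'}$. Also, $Q$ meets $B$ only in leaves. Hence $Q$ avoids all four balls, a contradiction.
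\end{proof}

Now suppose that five $(S,T)$-paths are pairwise at distance at least $3$. Four of them, say $Q_1,\dots,Q_4$, avoid $o$, and we may assume that these are induced paths. An \defn{arch} is a maximal subpath of some $Q_l$ contained in $B$. The ends of an arch are leaves of $B$, possibly equal, and distinct arches are disjoint and non-adjacent. Call $i\in\{0,\dots,n\}$ a \defn{break} if no arch has one end in $\{x_1,\dots,x_i\}$ and the other in $\{x_{i+1},\dots,x_n\}$. In particular, $0$ and $n$ are breaks.

\begin{claim}\label{Break}
If $i\in[n-1]$ is a break, then $x_i$ and $x_{i+1}$ lie on two different paths among $Q_1,\dots,Q_4$.
\end{claim}

\begin{proof}
The \defn{entries} are the link from $x_i$ to $b_{i,1}$ and the three subpaths of rails of length $M$ ending at $a_{i,1},a_{i,2},a_{i,3}$. The \defn{exits} are the link from $a_{i,3}$ to $x_{i+1}$ and the three subpaths of rails of length $M$ starting at $b_{i,1},b_{i,2},b_{i,3}$. Since $i$ is a break, each $Q_l$ contains an entry and an exit. So each $Q_l$ contains exactly one of each, and all entries and exits are used. The path using the entry from $x_i$ contains $b_{i,1}$, and so uses the exit starting at $b_{i,1}$. Thus the exit to $x_{i+1}$ belongs to another path.
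\end{proof}

\begin{claim}\label{Arch}
Let $v\in V(B)$, and let $x_p,\dots,x_q$ be the leaves of the subtree rooted at $v$. If $p-1$ and $q$ are breaks, then the path in $B$ from $x_p$ to $x_q$ is an arch.
\end{claim}

\begin{proof}
We use induction on $q-p$. If $p=q$, then $x_p$ lies in an arch by Claim~\ref{Break}, and this arch has no other end because $p-1$ and $p$ are breaks.

Now let $p<q$, and let $x_i$ be the last leaf of the subtree rooted at the left child of $v$. Suppose that $i$ is a break. By induction, the two children of $v$ lie in the arches containing $x_i$ and $x_{i+1}$. By Claim~\ref{Break}, they lie on different paths, which is impossible as they are at distance $2$.

So some arch $A$ has ends $x_{p'}$ and $x_{q'}$ with $p'\leq i<q'$. Since $p-1$ and $q$ are breaks, we have $p\leq p'$ and $q'\leq q$, so $v\in V(A)$. Suppose that $p<p'$. Let $u$ be the first vertex not in $A$ on the path from $v$ down to $x_p$, and let $x_p,\dots,x_{i'}$ be the leaves of the subtree rooted at $u$. The parent of $u$ is in $A$, so $u$ lies in no arch. Thus no arch leaves the subtree rooted at $u$. Since $p-1$ is a break, it follows that $i'$ is a break. By induction, $u$ lies in an arch, a contradiction. Hence $p'=p$, and symmetrically $q'=q$.
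\end{proof}

Claim~\ref{Arch} with $v=o$ shows that $o$ lies in an arch. This contradicts the choice of $Q_1,\dots,Q_4$.
\end{proof}

\end{document}
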